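\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{Id}}

\title{\bfseries Eventual log-concavity for the Fisher--KPP equation\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liang and Zhen that solutions of $u_t=\Delta u+u-u^2$ in $\R^N$ with nonzero data $0\le u_0\in C_c^\infty$ become strictly log-concave in the whole space. Specifically, for large $t$ we show that $D_x^2\log u\le-(c/t)(1-u)\id$ and $1-u\ge ce^{-2(\sqrt2-1)t}$, which together contain their estimate. Moreover, we remove the logarithmic loss from their curvature theorem: for levels in a compact subset of $(0,1)$, the principal curvatures are eventually at least $1/(2t)$. The proof applies the scalar maximum principle to explicit combinations of $u$ and its first two derivatives. The only large-time result it quotes is the classical spreading theorem.
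\end{abstract}

\section{Introduction}

\subsection{Spreading and eventual concavity}

Let $u$ solve the Fisher--KPP equation
\begin{equation}\label{eq:kpp}
u_t=\Delta u+u-u^2,\qquad t>0,\quad x\in\R^N,\qquad u(0,\cdot)=u_0,
\end{equation}
where $N\ge1$ and, for some $R_*>0$,
\begin{equation}\label{eq:data}
u_0\in C_c^\infty(B_{R_*}),\qquad u_0\ge0,\qquad u_0\not\equiv0.
\end{equation}

The model goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovskii and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} showed that the region where $u$ is close to $1$ expands at speed $2$. G\"artner \cite{Gartner} placed its boundary within bounded distance of the sphere of radius $2t-\frac{N+2}2\log t$. Roquejoffre, Rossi and Roussier-Michon \cite{RRM} proved convergence along each ray to a translate of the critical travelling wave, with a shift that is Lipschitz in the direction.

The shape of the level sets is a separate matter. The reflection method of Jones \cite{Jones}, used further by Rossi \cite{Rossi}, controls their normals but not their curvatures. For the heat equation, Lee and V\'azquez \cite{LV} proved that nonnegative compactly supported data become log-concave in finite time.

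Liang and Zhen \cite{LZ} recently obtained the corresponding theorem for \eqref{eq:kpp}; see \cite{LZ2} for their later work on a Stefan problem. Theirs is, to our knowledge, the only previous proof. It starts from the front and diffusive-zone asymptotics of \cite{RRM} and matches four spatial regions, using self-similar barriers, two blow-up arguments, and a uniform Gaussian approximation with a nonlinear amplitude. Our purpose is to show that the theorem can be proved without identifying any limiting profile.

\subsection{Main results}

Put $\beta_*=2(\sqrt2-1)$.

\begin{theorem}[Eventual strict log-concavity]\label{thm:main}
Assume \eqref{eq:data}. There exist $T,c>0$ such that, for $t\ge T$ and $x\in\R^N$,
\begin{equation}\label{eq:main}
D_x^2\log u\le-\frac ct(1-u)\,\id,\qquad 1-u\ge ce^{-\beta_*t}.
\end{equation}
In particular, $D_x^2\log u\le-(c^2/t)e^{-\beta_*t}\,\id$ on $[T,\infty)\times\R^N$.
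\end{theorem}

\begin{corollary}[Convexity of all level sets]\label{cor:levels}
Let $N\ge2$ and $t\ge T$. The only critical point of $u(t,\cdot)$ is a nondegenerate global maximum. For $0<\lambda<\max u(t,\cdot)$, the set $\{u(t,\cdot)=\lambda\}$ is the smooth boundary of a strictly convex body and has positive principal curvatures.
\end{corollary}

In the next statement, $\nabla_S$ is the covariant derivative of the round metric $g_S$ on $\Sph$.

\begin{theorem}[Curvature without logarithmic loss]\label{thm:curv}
Assume \eqref{eq:data}, let $N\ge2$, and let $K\subset(0,1)$ be compact. There exist $T,C>0$ such that, for $t\ge T$ and $\lambda\in K$, the set $\{u(t,\cdot)=\lambda\}$ is a strictly convex radial graph $\{R_\lambda(t,\omega)\omega:\omega\in\Sph\}$, whose radius and principal curvatures $\kappa_j$ satisfy
\[
|\nabla_SR_\lambda|\le C,\qquad \nabla_S^2R_\lambda\le Cg_S,\qquad \kappa_j\ge\frac1{2t}.
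\]
\end{theorem}

The initial time in \cite{LZ} is $1$. After replacing $t$ by $t-1$, these statements imply Theorem~1.1, Corollary~1.2 and Theorem~1.3 of that paper. The last of those gives $\nabla_S^2R_\lambda\le C\log t\,g_S$ and $\kappa_j\ge(1-C\log t/t)/(2t)$.

\subsection{Proof strategy and organization}

Throughout, $e$ is a unit vector. The subscript $e$ denotes a directional derivative on a scalar function and a component on a vector; thus $u_e=e\cdot\nabla u$ and $x_e=e\cdot x$.

Consider first the linear equation $v_t=\Delta v+v$ with datum $u_0$. The classical Galilean operator $Y=2t\partial_e+x_e$ maps solutions to solutions. Hence the inequality
\begin{equation}\label{eq:linear}
Y^2v=4t^2v_{ee}+4tx_ev_e+x_e^2v+2tv\le R_*^2v,
\end{equation}
which is clear at $t=0$, persists. Completing the square gives $4t^2(\log v)_{ee}\le R_*^2-2t$, and so the result of \cite{LV}.

We adapt \eqref{eq:linear} to \eqref{eq:kpp} by changing two terms. The term $x_e^2v$ becomes $x_e^2(u-u^2)$, which leads to
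\begin{equation}\label{eq:H}
H^e=4t^2u_{ee}+4tx_eu_e+x_e^2(u-u^2).
\end{equation}
The term $2tv$ becomes a multiple of $-x\cdot\nabla u$, except far ahead of the front. Under the linearized equation, $H^e$ has the leading source $2x_e^2|\nabla u|^2-8t^2u_e^2$. For $|x|<2t$ this is nearly nonpositive, because $\nabla u$ is nearly radial. For $|x|\ge2t$ it is negligible, because $u$ is small. The outcome is $H^e\le-ctu$ wherever $u$ stays away from $1$.

With $q=\log u$ and $P=-2t\nabla q$, completing the square now gives
\begin{equation}\label{eq:square}
4t^2q_{ee}=\frac{H^e}u+ux_e^2-(x_e-P_e)^2.
\end{equation}
A gradient estimate shows that the square absorbs $ux_e^2$ up to $O(\log^2t)$. This settles the front and everything ahead of it at once. Where $u$ is close to $1$, we use the interior comparison of \cite[Section~4.3]{LZ} with a different barrier.

Several other ingredients are borrowed. Comparing $|\nabla u|$ with a function of $u$ is the steepness idea of \cite{KPP}, in a form close to the shape defect function of An, Henderson and Ryzhik \cite{AHR}. The use of a second-order quantity modelled on the heat kernel is in the spirit of differential Harnack inequalities \cite{Hamilton,CLPW}, although those bound second derivatives from below. The passage from Hessian and rotation estimates to level-set geometry follows \cite{LZ}.

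Section~\ref{sec:prelim} contains preliminaries. Sections~\ref{sec:gradient} and~\ref{sec:hessian} give the first- and second-order estimates, and Section~\ref{sec:completion} proves Theorem~\ref{thm:main} and its corollary. Section~\ref{sec:curv} is needed only for Theorem~\ref{thm:curv}. Standard linear parabolic theory is used as in \cite{Lieberman}.

\section{The linearized operator and a leading-edge bound}\label{sec:prelim}

In this section, we set up the comparison argument and show that $tu$ is small near and beyond $|x|=2t$. We write
\[
\rho=|x|,\qquad \omega=\frac x\rho,\qquad \xi=\frac x{2t},\qquad r=\rho-2t.
\]
Constants $c,C>0$ may vary from line to line. They, and all $o(\cdot)$ terms as $t\to\infty$, are uniform in $x$ and $e$.

Let $G_t$ be the heat kernel and $K_0=\max\{1,\|u_0\|_\infty\}$. For $t>0$, comparison gives
\begin{equation}\label{eq:basic}
0<u\le K_0,\qquad e^{-K_0t}G_t*u_0\le u\le e^tG_t*u_0,\qquad u\le Ce^{-r};
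\end{equation}
the last bound comes from the supersolutions $Ce^{2t-x_e}$. By \eqref{eq:data} and parabolic regularity, each derivative of $u$ is bounded on $[0,\infty)\times\R^N$ and has Gaussian decay in $x$ on bounded time intervals. As observed in \cite[Section~2]{LZ},
\begin{equation}\label{eq:oneminus}
(\partial_t-\Delta+1)(1-u)=(1-u)^2\ge0
\end{equation}
implies $1-u\ge e^{-t}(1-G_t*u_0)$. Thus $u<1$ everywhere for large $t$.

The spreading theorem \cite{AW} states that a solution with a nontrivial datum valued in $[0,1]$ tends to $1$ uniformly on $\{|x|\le st\}$, for every $0<s<2$. Apply it to the datum $u_0/K_0\le u_0$, and interpolate with the bound on $D_x^2u$. This gives
\begin{equation}\label{eq:spread}
\sup_{|x|\le st}\bigl(|1-u|+|\nabla u|\bigr)\longrightarrow0\qquad(t\to\infty,\ 0<s<2).
\end{equation}

The linearized operator $\LL=\partial_t-\Delta-1+2u$ satisfies
\begin{gather}
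\LL u=u^2,\qquad \LL u_e=0,\qquad \LL u_{ee}=-2u_e^2,\qquad \LL(u-u^2)=2|\nabla u|^2,\label{eq:ids}\\
\LL(gz)=g\LL z+(g_t-\Delta g)z-2\nabla g\cdot\nabla z.\label{eq:product}
\end{gather}
Our main barriers have the form $g(t)u$, for which $\LL(gu)=g'u+gu^2$.

We use the maximum principle in the following form. Let $\Omega\subset(0,\infty)\times\R^N$ be open. Let $z\in C(\overline\Omega)$ be smooth in $\Omega$ and tend to $0$ as $|x|\to\infty$ in $\overline\Omega$, uniformly for bounded $t$. \emph{If $z\le0$ on $\partial\Omega$, and $\LL z\le0$ wherever $z>0$, then $z\le0$ in $\Omega$.} Indeed, at a positive maximum of $e^{-2t}z$ over $\overline\Omega\cap\{t\le t_1\}$ we would have $\LL z\ge(1+2u)z>0$. The conclusion up to time $t_1$ needs the hypotheses only up to that time. Below, the condition at infinity is always either vacuous or a consequence of Gaussian decay.

The next lemma is a crude form of the logarithmic delay. It uses the familiar comparison with a Dirichlet problem in the moving frame \cite{Gartner,HNRR}.

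\begin{lemma}[Smallness in the leading edge]\label{lem:tail}
As $t\to\infty$, we have $(1+r_+)^4\,tu\to0$ uniformly on $\{r\ge-\frac14\log t\}$.
\end{lemma}

\begin{proof}
Fix $e$ and $b\ge R_*$. The function $v(t,z)=e^{z_e}u(t,z+2te)$ is bounded, satisfies $v_t-\Delta v\le0$, and is at most $K_0e^{-b}$ on $\{z_e=-b\}$. The Dirichlet heat kernel of $\{z_e>-b\}$ is
\[
G_t(z-y)\bigl(1-e^{-(z_e+b)(y_e+b)/t}\bigr)\le Ct^{-1-N/2}(z_e+b)(y_e+b).
\]
Hence $v\le K_0e^{-b}+Cb(z_e+b)t^{-1-N/2}$ in this half-space, with $C$ independent of $b$. For a given large $t$, choose $b=2\log t$, $e=\omega$ and $z=r\omega$. Then
\[
u(t,x)\le Ct^{-3/2}(\log t)^2(1+r_+)e^{-r}.
\]
The lemma follows, since $(1+r_+)^5e^{-r}\le Ct^{1/4}$ for $r\ge-\frac14\log t$.
\end{proof}

\section{Reflection and logarithmic gradient estimates}\label{sec:gradient}

In this section, we control the direction and the length of $P=-2t\nabla\log u$. Fix $\gamma=4/9$. The exponent has to be close to $1/2$ here, and below $1/2$ in Section~\ref{sec:completion}.

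\begin{proposition}[Direction and size of the gradient]\label{prop:gradient}
\textup{(i)} For $t>0$, we have $u_\rho\le0$ when $\rho\ge R_*$, and at every point we can write
\begin{equation}\label{eq:segment}
P=\theta x+y,\qquad 0\le\theta\le1,\qquad |y|\le R_*.
\end{equation}
\textup{(ii)} For every $a\in(0,1)$ there are $T,C>0$ such that
\begin{equation}\label{eq:refined}
|P|\le(1-au^\gamma)\rho+C\log t\qquad(t\ge T,\ |\xi|\ge0.99).
\end{equation}
\end{proposition}

\begin{proof}
(i) We begin with the reflection argument of \cite{Jones}. Let $b\ge R_*$, and let $x^*$ be the mirror image of $x$ in $\{x_e=b\}$. In $\{x_e>b\}$, the solutions $u(t,x)$ and $u(t,x^*)$ have the same boundary values, and the first vanishes initially. Hence $u(t,x)\le u(t,x^*)$ there, and $u_e\le0$ on $\{x_e=b\}$. Taking $e=\omega$ gives the first claim.

Replacing $e$ by $-e$ gives $u_e\ge0$ for $x_e\le-R_*$. Thus $z=2tu_e+(x_e+R_*)u$ is nonnegative on the boundary of $\{t>0,\ x_e>-R_*\}$. Inside this set $\LL z=(x_e+R_*)u^2\ge0$, so $z\ge0$. On both sides of the plane $\{x_e=-R_*\}$ we therefore have
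\[
P_e\le(x_e)_++R_*.
\]
This holds for every $e$. The right side is the support function of the convex set $[0,x]+\overline B_{R_*}$, which proves \eqref{eq:segment}.

(ii) Set $\phi=u-au^{1+\gamma}$, and now let $z=2tu_e-\rho\phi$. By \eqref{eq:spread}, $\phi\to1-a>0$ and $\nabla u\to0$ uniformly on $\{|\xi|=0.99\}$. Choose $T\ge3$ so that, for $t\ge T$, we have $z\le0$ on this cone and $u<1$ everywhere. The chain rule gives
\[
\LL\phi=a\gamma(1+\gamma)u^{\gamma-1}|\nabla u|^2-au^{1+\gamma}\bigl[\gamma+(1-\gamma)u-u^{1-\gamma}\bigr]+(1-a)u^2,
\]
and the bracket equals
\[
\frac54\int_{u^\gamma}^1s^{1/4}(1-s)\,ds\le\frac58(1-u^\gamma)^2.
\]

Consider a point of $\Omega=\{t>T,\ |\xi|>0.99\}$ at which $z>0$. There $|\nabla u|>0.99\,u(1-u^\gamma)$. Since $\gamma(1+\gamma)=\frac{52}{81}>0.64>\frac58(0.99)^{-2}$, it follows that $\LL\phi\ge cu^{\gamma-1}|\nabla u|^2$. Also, by \eqref{eq:segment},
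\[
u_e+u_\rho\le\frac u{2t}\bigl(|P|-P\cdot\omega\bigr)\le\frac{R_*u}t.
\]
Using \eqref{eq:product}, Young's inequality and $\rho\ge t$, we obtain at this point
\begin{align*}
\LL z&=2(u_e+u_\rho)+\frac{N-1}\rho\phi-2a(1+\gamma)u^\gamma u_\rho-\rho\LL\phi\\
&\le\frac{Cu}t+3u^\gamma|\nabla u|-c\rho u^{\gamma-1}|\nabla u|^2
\le\frac{Cu}t+\frac{Cu^{1+\gamma}}\rho\le\frac{C_1u}t.
\end{align*}
At $t=T$, \eqref{eq:segment} and \eqref{eq:basic} give $z\le(R_*+\rho u^\gamma)u\le C_1u$, after enlarging $C_1$. Since $\LL(u\log t)\ge u/t$, the maximum principle yields $z\le C_1u\log t$ in $\Omega$. Taking the supremum over $e$ proves \eqref{eq:refined}.
\end{proof}

Part (i) also implies
\begin{equation}\label{eq:relative}
|\nabla u|+|D_x^2u|+|u_t|\le Cu\qquad(t\ge2,\ |\xi|\le3).
\end{equation}
Indeed, for such $(t,x)$ it bounds $\nabla q$ uniformly on $[t-1,t]\times B_1(x)$. On this cylinder $q_e$ is therefore a bounded solution of the linear equation
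\[
\partial_tq_e=\Delta q_e+2\nabla q\cdot\nabla q_e-uq_e,
\]
whose coefficients are bounded. The interior gradient estimate bounds $D_x^2q(t,x)$, and \eqref{eq:relative} follows.

\section{A one-sided second derivative estimate}\label{sec:hessian}

We now prove the nonlinear counterpart of \eqref{eq:linear} for the quantity $H^e$ in \eqref{eq:H}.

\begin{proposition}[Negativity away from the stable state]\label{prop:H}
For every $\lambda\in(0,1)$ there are $T,c>0$ such that, wherever $t\ge T$ and $u\le\lambda$,
\begin{equation}\label{eq:Hneg}
H^e\le-ctu.
\end{equation}
If in addition $|\xi|\le3$, then $u_\rho\le-cu$.
\end{proposition}

\subsection{The source term}

\begin{lemma}\label{lem:source}
As $t\to\infty$, we have $\LL H^e\le-2u+o(1)(u+tu^2)$ on $\R^N$.
\end{lemma}

\begin{proof}
By \eqref{eq:ids} and \eqref{eq:product},
\begin{align*}
\LL(4t^2u_{ee})&=8tu_{ee}-8t^2u_e^2,\\
\LL(4tx_eu_e)&=4x_eu_e-8tu_{ee},\\
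\LL\bigl(x_e^2(u-u^2)\bigr)&=2x_e^2|\nabla u|^2-2(u-u^2)-4x_e(1-2u)u_e.
\end{align*}
Adding these and substituting $\nabla u=-uP/(2t)$ gives
\[
\LL H^e=-2u+2u^2E,\qquad E=1+\xi_e^2|P|^2-P_e^2-4\xi_eP_e.
\]
From \eqref{eq:segment}, $|\xi_e||P|\le|\xi|(\theta|x_e|+R_*)\le|\xi|(|P_e|+2R_*)$. Consequently,
\[
E\le(|\xi|^2-1)P_e^2+C(1+|\xi|^2)(1+|P_e|).
\]
Recall that $|\xi|=1+r/(2t)$.

If $r\le-\frac14\log t$, maximizing the right side over $P_e$ gives $E\le C/(1-|\xi|)\le Ct/\log t$. Hence $u^2E\le o(1)\,tu^2$.

If $r\ge-\frac14\log t$, we use
\[
|\xi|\le1+r_+,\qquad |\xi|^2-1\le(1+r_+)^2/t,\qquad |P|\le Ct(1+r_+).
\]
These give $E\le Ct(1+r_+)^4$, so $u^2E\le o(1)\,u$ by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Whole-space comparison and radial nondegeneracy}

The term $-2u$ in Lemma~\ref{lem:source} leaves room to add a function of size $tu$. Fix a smooth $0\le\psi_0\le1$ equal to $1$ on $B_2$ and to $0$ outside $B_3$. Put $\psi(t,x)=\psi_0(\xi)$ and
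\begin{equation}\label{eq:S}
S=-\psi\,x\cdot\nabla u+(1-\psi)\,tu.
\end{equation}

\begin{lemma}\label{lem:comparison}
There is $\eta>0$ such that $H^e+\eta S\le o(t)\,u$ on $\R^N$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Write $S=tu-\psi V$ with $V=tu+x\cdot\nabla u$. Since $\LL(x\cdot\nabla u)=-2\Delta u$,
\[
\LL S=2\psi\Delta u+(1-\psi)(u+tu^2)-(\psi_t-\Delta\psi)V+2\nabla\psi\cdot\nabla V.
\]
Let $t\ge2$. The derivatives of $\psi$ are $O(1/t)$. On the support of $\psi$, \eqref{eq:relative} gives $|\Delta u|\le Cu$ and $|V|+|\nabla V|\le Ctu$. On the support of $1-\psi$, \eqref{eq:basic} gives $tu\le C$. Thus $\LL S\le Cu$, and we fix $\eta>0$ with $\eta\LL S\le2u$.

Let $\varepsilon>0$. By Lemma~\ref{lem:source}, there is $t_0\ge2$ such that
\begin{equation}\label{eq:sub}
\LL(H^e+\eta S)\le\varepsilon(u+tu^2)=\LL(\varepsilon tu)\qquad(t\ge t_0).
\end{equation}
To control the data at $t_0$, consider $\widetilde H=H^e+x_e^2u^2$. At $t=0$ it equals $x_e^2u_0\le R_*^2u_0$. By \eqref{eq:basic},
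\[
\LL\widetilde H=x_e^2u^2-8t^2u_e^2-2u\le C(t_0)\,u\qquad(0<t\le t_0).
\]
Hence $H^e\le\widetilde H\le(R_*^2+C(t_0)t)u$ for $t\le t_0$. Since also $S\le Ctu$, we have $H^e+\eta S\le C_\varepsilon u$ at $t=t_0$ for some $C_\varepsilon>0$. The maximum principle and \eqref{eq:sub} now give $H^e+\eta S\le(\varepsilon t+C_\varepsilon)u$ for $t\ge t_0$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

It remains to bound $S$ from below. The radial case of the same lemma does this.

\begin{proof}[Proof of Proposition~\ref{prop:H}]
By \eqref{eq:segment}, $S/u=\psi\,\xi\cdot P+(1-\psi)t\ge-3R_*$. Lemma~\ref{lem:comparison} therefore gives $H^e\le o(t)u$. Take $e=\omega$, divide by $4t^2u$, and write $p=-q_\rho$. We obtain
\begin{equation}\label{eq:ode}
p_\rho+2|\xi|p\ge p^2+(1-u)|\xi|^2-o(1/t).
\end{equation}

Fix $h>0$ with $h\|\nabla u\|_\infty\le(1-\lambda)/2$. Suppose that $t$ is large, $u(t,x)\le\lambda$ and $|x|\le6t$. On the segment from $x-h\omega$ to $x$ we have $1-u\ge(1-\lambda)/2$. Hence $\frac12\le|\xi|\le3$ there by \eqref{eq:spread}, and $p\ge0$ by Proposition~\ref{prop:gradient}(i). On this segment \eqref{eq:ode} implies $p_\rho+6p\ge(1-\lambda)/9$. Integration yields
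\[
p(t,x)\ge\frac{(1-\lambda)(1-e^{-6h})}{54},
\]
which is the second assertion.

For large $t$ we have $\rho\ge t$ on $\{u\le\lambda\}$. Thus $S/u=\psi\rho p+(1-\psi)t\ge ct$ on that whole set, and Lemma~\ref{lem:comparison} gives \eqref{eq:Hneg}.
\end{proof}

\section{Whole-space log-concavity}\label{sec:completion}

In this section, we combine Propositions~\ref{prop:gradient} and~\ref{prop:H} outside one fixed level set, and then carry the resulting bound inside it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=19/20$. Since $1-\lambda^\gamma\le\gamma(1-\lambda)/\lambda<(1-\lambda)/2$, we can fix $a\in(0,1)$ such that
\[
\delta:=2a\lambda^\gamma-1-\lambda>0.
\]

\emph{The region $u\le\lambda$.} The quantities $H^e$, $q_{ee}$ and $u_{ee}$ are even in $e$, so we may assume $x_e\ge0$. For large $t$, \eqref{eq:spread} gives $|\xi|\ge0.99$ in this region. Since $\theta\rho\le|P|+R_*$ and $x_e\le\rho$, Proposition~\ref{prop:gradient} yields
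\begin{equation}\label{eq:Pe}
P_e\le\theta x_e+R_*\le(1-au^\gamma)x_e+C\log t.
\end{equation}
Because $\gamma<1/2$,
\[
\frac{au^\gamma}{\sqrt u}\ge\frac{a\lambda^\gamma}{\sqrt\lambda}=\frac{1+\lambda+\delta}{2\sqrt\lambda}\ge1+\frac\delta2.
\]
Thus $(1+\delta/2)\sqrt u\,x_e\le|x_e-P_e|+C\log t$. Squaring and using Young's inequality, we get $ux_e^2\le(x_e-P_e)^2+C\log^2t$. Now \eqref{eq:square} and \eqref{eq:Hneg} give $4t^2q_{ee}\le-ct+C\log^2t$. For large $t$, therefore,
\begin{equation}\label{eq:outer}
D_x^2\log u\le-\frac ct\,\id\qquad\text{on }\{u\le\lambda\}.
\end{equation}

\emph{The level $u=\lambda$.} Here \eqref{eq:H}, \eqref{eq:Hneg} and \eqref{eq:Pe} also control the ordinary Hessian:
\[
\frac{4t^2u_{ee}}u=\frac{H^e}u+2x_eP_e-(1-\lambda)x_e^2
\le-ct-\delta x_e^2+Cx_e\log t\le-ct+C\log^2t.
\]
Hence $u_{ee}\le-c_0/t$ on $\{u=\lambda\}$ for $t\ge T_0$, with some $c_0,T_0>0$.

\emph{The region $u>\lambda$.} Let $\Omega=\{t>T_0,\ u>\lambda\}$. Enlarge $T_0$ so that $u<1$ and, by Lemma~\ref{lem:tail}, $|x|\le2t$ on $\overline\Omega$. Every point of $\partial\Omega$ either has $u=\lambda$ or lies in a compact subset of $\{t=T_0\}$. In particular, $1-u\ge c_1>0$ on $\partial\Omega$.

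Let $\mu=\sqrt2-1$, so that $\mu^2+2\mu=1$. The function $e^{\mu(x_e-2t)}$ is annihilated by $\partial_t-\Delta+1$ and is at most $1$ on $\overline\Omega$. By \eqref{eq:oneminus} and comparison, $1-u\ge c_1e^{\mu(x_e-2t)}$ in $\Omega$ for every $e$. Choosing $e$ with $x_e\ge0$ gives
\begin{equation}\label{eq:gap}
1-u\ge c_1e^{-\beta_*t}\qquad\text{in }\Omega.
\end{equation}

Next, $\LL(1-u)=-(1-u)^2$, and $2u-1\ge9/10$ in $\Omega$. Each of the three terms of
\[
z=u_{ee}+\frac{c_0}t(1-u)-Me^{-9t/10}\qquad(M>0)
\]
is therefore a subsolution for $\LL$ in $\Omega$. For $M$ large, $z\le0$ on $\partial\Omega$, and hence in $\Omega$. Since $\beta_*<9/10$, \eqref{eq:gap} shows that $Me^{-9t/10}\le c_0(1-u)/(2t)$ in $\Omega$ for large $t$. As $0<u<1$, we conclude that
\[
q_{ee}\le\frac{u_{ee}}u\le-\frac{c_0}{2t}(1-u)
\]
there. Together with \eqref{eq:outer}, \eqref{eq:gap} and the bound $1-u\ge1/20$ on $\{u\le\lambda\}$, this proves \eqref{eq:main}.
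\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
The function $q(t,\cdot)$ has negative definite Hessian and tends to $-\infty$ at infinity. It thus has a single critical point, a maximum, at which $D_x^2u=uD_x^2q<0$. Its superlevel sets below the maximum are compact and strictly convex, with smooth boundaries. The second fundamental form of such a boundary is the restriction of $-D_x^2q/|\nabla q|$ to the tangent space, which is positive definite.
\end{proof}

\section{Angular estimates and level-set curvature}\label{sec:curv}

Finally, we prove Theorem~\ref{thm:curv}. For a skew-symmetric matrix $A$ with $\|A\|_{\mathrm{op}}\le1$, let $X_A=Ax\cdot\nabla$. Since $X_A$ commutes with $\Delta$,
\[
\LL X_Au=0,\qquad \LL X_A^2u=-2(X_Au)^2\le0.
\]
This sign was noted in \cite[Remark~1]{RRM} and exploited in \cite[Section~3]{LZ}. We use it with a time translate of $u$ as the barrier.

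\begin{lemma}[Uniform rotation estimates]\label{lem:rotation}
For $t\ge2$ and $x\in\R^N$, uniformly in $A$,
\[
|X_Au|+|\nabla X_Au|\le C,\qquad X_A^2u\le C.
\]
\end{lemma}

\begin{proof}
As $Ax\perp x$, \eqref{eq:segment} and \eqref{eq:basic} give $|X_Au|\le R_*|\xi|u\le C$ for $t\ge1$. Interior estimates for $\LL X_Au=0$ then bound $\nabla X_Au$.

By \eqref{eq:relative}, we can fix $\tau\in(0,1)$ such that $w(t,x)=u(t+\tau,x)$ satisfies $w\le2u$ for $t\ge2$ and $|\xi|\le3$. For $|\xi|\ge3$, \eqref{eq:basic} gives $w\le C_2e^{-t}$. Hence $\LL w=w(2u-w)\ge-C_2e^{-t}w$ on $[2,\infty)\times\R^N$. It follows that $W=\exp(-C_2e^{-t})w$ satisfies $\LL W\ge0$ there.

Comparison gives $X_A^2u\le e^tG_t*|X_A^2u_0|$. With the lower bound in \eqref{eq:basic}, this yields
\[
X_A^2u(2,x)\le Ce^{-(\rho-R_*)_+^2/8},\qquad W(2,x)\ge ce^{-(\rho+R_*)^2/(8+4\tau)}.
\]
Thus $X_A^2u\le CW$ at $t=2$, and by the maximum principle for all $t\ge2$. It remains to note that $W\le K_0$.
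\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curv}]
Let $t$ be large. By \eqref{eq:spread} and Lemma~\ref{lem:tail}, $u>\max K$ for $\rho\le t$, and $u<\min K$ for $\rho\ge2t-\frac14\log t$. By Proposition~\ref{prop:H}, $u_\rho\le-c$ wherever $u\in K$. Each ray therefore crosses each level $\lambda\in K$ exactly once, at a radius $R=R_\lambda(t,\omega)$ which is smooth in $\omega$ and satisfies
\begin{equation}\label{eq:radius}
t\le R\le2t-\tfrac14\log t.
\end{equation}
Strict convexity follows from Corollary~\ref{cor:levels}.

Given a unit vector $v\perp\omega$, let $A$ generate the rotation of the plane spanned by $\omega$ and $v$, with $A\omega=v$. Differentiating $u=\lambda$ twice along the great circle $s\mapsto e^{sA}\omega$ gives
\[
-u_\rho R'=X_Au,\qquad -u_\rho R''=X_A^2u+2R'\partial_\rho X_Au+u_{\rho\rho}(R')^2,
\]
where, at $s=0$, $R'=v\cdot\nabla_SR$ and $R''=\nabla_S^2R[v,v]$. Lemma~\ref{lem:rotation} yields $|R'|\le C$ and $R''\le C$. The normal curvature of the graph in the corresponding direction is
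\[
\frac{R^2+2(R')^2-RR''}{\bigl(R^2+(R')^2\bigr)\sqrt{R^2+|\nabla_SR|^2}}
\ge\frac{R^2-CR}{(R^2+C)^{3/2}}\ge\frac1{R+C'}
\]
for a constant $C'$. By \eqref{eq:radius}, this is at least $1/(2t)$ once $\log t\ge4C'$.
\end{proof}

\end{document}
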